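\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sd}{\mathcal S_d}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\veps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\dimp}{\dim_{\mathcal P}}

\title{Exact growth rates and possible spectra\\ for harmonic functions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poisson integral of an integrable function on the unit sphere of $\RR^{d+1}$ is bounded along almost every radius. Bayart and Heurteaux proved that, generically, the radii with growth exponent $\beta$ form a set of dimension $d-\beta$. We show that a generic function realises every growth rate of order $\beta<d$ exactly, multiplicative constant included, on a set of that dimension, and we prove a zero--infinity law for the Hausdorff measures of these sets. We also determine which sets are exceptional sets and which functions are spectra of singularities. The same method characterises the multifractal spectra of measures on $\RR^d$.
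\end{abstract}

\section{Introduction}

Since Fatou's work of 1906 \cite{Fat}, Poisson integrals have been known to converge along almost every radius. The size of the set of radii where they grow at a given speed was estimated by Armitage \cite{Ar} in the half-space. Bayart and Heurteaux \cite{BH13} then showed that such estimates are sharp and carried out a multifractal analysis of generic Poisson integrals. The present paper strengthens their two main theorems. We first fix the vocabulary.

Let $d\ge1$, let $\sd$ be the unit sphere of $\RR^{d+1}$ and let $\sigma$ be its normalised surface measure. The Poisson integral of a complex measure $\mu$ on $\sd$ is
$$P[\mu](x)=\int_{\sd}\frac{1-\|x\|^2}{\|x-\xi\|^{d+1}}\,d\mu(\xi),\qquad \|x\|<1.$$
We identify $f\in L^1(\sd)$ with $f\,d\sigma$, and we write $P_t\mu(y)=P[\mu]((1-t)y)$ for $y\in\sd$ and $0<t\le1$. A \emph{growth rate} is a nonincreasing function $\tau:(0,1]\to(0,+\infty)$ which tends to $+\infty$ at $0$. It has \emph{order} $\beta$ if $\log\tau(t)/\log(1/t)\to\beta$. Its exceptional set is
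$$\EE(\tau,\mu)=\Big\{y\in\sd;\ \limsup_{t\to0}\frac{|P_t\mu(y)|}{\tau(t)}=+\infty\Big\}.$$
Suppose that $\phi(s)=s^d\tau(s)$ is a dimension function (see Section \ref{SECPREL}). By \cite[Theorems 3 and 4]{BH13}, exceptional sets are $\HH^\phi$-null, and every $\HH^\phi$-null set is \emph{contained} in an exceptional set. Our first theorem identifies the exceptional sets themselves.

\begin{theorem}\label{THMSETS}
Let $\tau$ be a growth rate such that $\phi(s)=s^d\tau(s)$ is a dimension function. A set $E\subset\sd$ equals $\EE(\tau,f)$ for some $f\in L^1(\sd)$ if and only if $E$ is a $G_\delta$ set and $\HH^\phi(E)=0$. One can then take $f\ge0$.
\end{theorem}

This statement is modelled on Choquet's theorem on the sets where a potential is infinite \cite{Ch}. The results of \cite{BH13} on exceptional sets were recently extended to a class of harmonic manifolds by Dewan \cite{De}, again with an inclusion in place of an equality.

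We next consider generic functions. The divergence index and its level sets are
$$\beta_\mu(y)=\limsup_{t\to0}\frac{\log|P_t\mu(y)|}{\log(1/t)},\qquad E(\beta,\mu)=\{y\in\sd;\ \beta_\mu(y)=\beta\}.$$
According to \cite[Theorem 2]{BH13}, quasi-all $f\in L^1(\sd)$, that is, all $f$ in a residual set, satisfy $\dimh E(\beta,f)=d-\beta$ for every $\beta\in[0,d]$. The index does not distinguish between $t^{-\beta}$, $2t^{-\beta}$ and $t^{-\beta}\log(1/t)$, so this does not say that any one of these rates occurs at any point. We therefore study the sets of \emph{exact growth}
$$X(\tau,\mu)=\Big\{y\in\sd;\ \limsup_{t\to0}\frac{|P_t\mu(y)|}{\tau(t)}=1\Big\}.$$
If $\tau$ has order $\beta$, the sets $X(\lambda\tau,\mu)$, $\lambda>0$, are pairwise disjoint subsets of $E(\beta,\mu)$. Generically, each of them already has the dimension of the whole level set.

\begin{theorem}\label{THMGEN}
Quasi-all $f\in L^1(\sd)$ have the following property. For every $\beta\in[0,d)$, every growth rate $\tau$ of order $\beta$ and every spherical cap $\kappa$,
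$$\dimh\big(X(\tau,f)\cap\kappa\big)=d-\beta\qquad\text{and}\qquad\dimp\big(X(\tau,f)\cap\kappa\big)=d.$$
\end{theorem}

Here $\dimp$ is the packing dimension. The residual set does not depend on $\tau$. We deduce Theorem \ref{THMGEN} from a zero--infinity law for $\HH^\psi(X(\tau,f))$, valid for every growth rate (Theorem \ref{THMLAW}), which also gives the endpoint $\beta=d$ of \cite[Theorem 2]{BH13}. The generic statements hold for nonnegative harmonic functions as well (Theorem \ref{THMPOS}).

The closest later work is \cite{BH19}. There, one function is constructed for which the index is a true limit equal to $\beta$ on a set of dimension $d-\beta$, for all $\beta$. This still concerns exponents only. Proposition 3.2 of \cite{BH19} shows that, for $\beta>0$, Theorem \ref{THMGEN} would be false with a limit in place of the upper limit. The sets $X(\tau,f)$ are analogues of the sets of exact approximation order in Diophantine approximation \cite{Bu,BGN,TTWW}. We borrow from that theory the idea of building a Cantor set inside thin annuli around well separated points. Perturbing a continuous function by peaks placed on a net is the method of \cite{BH13}.

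Finally, we ask what can happen for functions which are not generic. The \emph{spectrum} of $\mu$ is the function $\beta\mapsto\dimh E(\beta,\mu)$ on $(0,d]$, with $\dimh\varnothing=-\infty$. We omit $\beta=0$ because $\dimh E(0,f)=d$ for every nonzero $f\in L^1(\sd)$, by Fatou's theorem. A function $D$ is \emph{upper semianalytic} if $\{D>s\}$ is an analytic (Suslin) set for every real $s$. Every Borel function has this property.

\begin{theorem}\label{THMSPEC}
For $D:(0,d]\to\{-\infty\}\cup[0,d]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is the spectrum of a complex measure on $\sd$.
\item[(ii)] $D$ is upper semianalytic and $D(\beta)\le d-\beta$ for all $\beta$.
\item[(iii)] $D$ is the spectrum of a positive function in $L^1(\sd)$.
\item[(iv)] The functions with spectrum $D$ are dense in $L^1(\sd)$.
\end{enumerate}
\end{theorem}

For instance, the positive indices attained by a function may be exactly the irrational numbers of $(0,d)$, or may form a non-Borel set.

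For positive measures, this question is closely related to prescribing the spectrum of the lower local dimension. Following Jaffard's work on H\"older spectra \cite{Ja92}, Buczolich and Seuret \cite{BS} realised countable suprema of step functions, for $d=1$ and exponents at most $1$. Barral \cite{Ba} realised upper semicontinuous spectra having a fixed point, in any dimension. A full characterisation is asked for in \cite[Question 3]{BS}, and is recorded as open in the survey \cite{Se}. We give one, for all finite exponents and all $d$, in Theorem \ref{THMMEAS}. We also characterise the spectra of the nonnegative harmonic functions which have the same spectrum in every cap (Theorem \ref{THMHOM}).

\medskip
\noindent\textsc{Notations.} The cap with centre $y$ and radius $r$ is $\kappa(y,r)=\{\xi\in\sd;\ \|\xi-y\|<r\}$. Its measure is comparable to $r^d$ for $r\le2$. The letters $c,C$ stand for positive constants which depend only on $d$ and may vary between occurrences. Constants implied by $O(\cdot)$ may depend on the data fixed in the argument.

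\section{Preliminaries}\label{SECPREL}

We collect here the known results that we use. A \emph{dimension function} is a continuous nondecreasing function $\psi$ on $[0,+\infty)$ which vanishes exactly at $0$, and $\HH^\psi$ is the associated Hausdorff measure, defined by coverings with caps. We call $\psi$ \emph{regular} if $\psi(s)/s^d$ is nonincreasing. We refer to \cite{Fal,Mat} for the mass distribution principle, for Frostman's lemma, and for the relations between local dimensions of measures and dimensions of sets.

We have $P_t\mu(y)=\int p(t,\|y-\xi\|)\,d\mu(\xi)$, where
$$p(t,s)=\frac{t(2-t)}{(t^2+(1-t)s^2)^{(d+1)/2}}.$$
For $0<t\le1$, $0\le s\le2$ and $\lambda\ge1$, this formula gives
\begin{equation}\label{EQKER}
\frac{ct}{(t+s)^{d+1}}\le p(t,s)\le\frac{Ct}{(t+s)^{d+1}},\qquad
\lambda^{-d-1}p(t,s)\le p(t,\lambda s)\le p(t,s).
\end{equation}
Splitting the sphere into dyadic annuli around $y$, we get for $\mu\ge0$
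\begin{equation}\label{EQCAPS}
c\,\frac{\mu(\kappa(y,t))}{t^d}\le P_t\mu(y)\le C\sum_{j\ge0}2^{-j}\,\frac{\mu(\kappa(y,2^jt))}{(2^jt)^d}.
\end{equation}
Let $h_\mu(y)=\liminf_{r\to0}\log\mu(\kappa(y,r))/\log r$ be the lower local dimension of $\mu\ge0$. It equals $+\infty$ off the support, and it is defined in the same way on $\RR^d$. By \eqref{EQCAPS},
\begin{equation}\label{EQINDEX}
\max(\beta_\mu,0)=\max(d-h_\mu,0).
\end{equation}
For a complex measure, set $\mu^*(y)=\sup_t|P_t\mu(y)|$ and $M\mu(y)=\sup_{r>0}r^{-d}|\mu|(\kappa(y,r))$. Then \eqref{EQCAPS} and the Hardy--Littlewood inequality give
\begin{equation}\label{EQMAX}
\mu^*\le CM\mu,\qquad\sigma(\{M\mu\ge\lambda\})\le C\|\mu\|/\lambda\quad(\lambda>0).
\end{equation}

\begin{lemma}[{\cite[Theorem 3]{BH13}}]\label{LEMBH}
Let $\mu$ be a complex measure, $\tau$ a growth rate and $\psi$ a dimension function with $\psi(s)=O(s^d\tau(s))$ as $s\to0$. Then $\HH^\psi(\EE(\tau,\mu))=0$. In particular, $\dimh E(\beta,\mu)\le d-\beta$ for $0\le\beta\le d$.
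\end{lemma}

Residual sets will be produced by a game \cite[Theorem 8.33]{Ke}.

\begin{lemma}[The Banach--Mazur game]\label{LEMBM}
Two players alternately choose nonempty open sets $U_1\supset V_1\supset U_2\supset V_2\supset\cdots$ in a metric space. If the player who chooses the $V_k$ has a strategy ensuring $\bigcap_kV_k\subset\mathcal A$, then $\mathcal A$ is residual.
\end{lemma}

We also need the following facts from \cite[Sections 14, 17 and 29]{Ke}. In Polish spaces, Borel images of Borel sets are analytic, and analytic sets are stable under countable unions and intersections. A nonempty analytic set is a continuous image of $\NN^\NN$, and an uncountable one contains a homeomorphic copy of the Cantor set. If $Y$ is a compact metric space and $B\subset\RR\times Y$ is Borel, then $(\beta,\nu)\mapsto\nu(\{y;\ (\beta,y)\in B\})$ is Borel, where $\nu$ ranges over the probability measures on $Y$ with the weak-star topology.

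\section{Characterisation of the exceptional sets}

In this section we prove Theorem \ref{THMSETS}. Put $\tau(s)=\tau(1)$ for $s>1$. For a nonnegative $f\in L^1(\sd)$, define
$$M_\phi f(y)=\sup_{s>0}\frac1{\phi(s)}\int_{\kappa(y,s)}f\,d\sigma.$$
By \eqref{EQCAPS} and the monotonicity of $\tau$, we have $\EE(\tau,f)=\{M_\phi f=+\infty\}$. As in \cite{BH13}, we put mass on the caps of an economical covering of $E$. To avoid creating other exceptional points, we discard the caps which are not needed.

\begin{lemma}\label{LEMGREEDY}
Suppose that $\HH^\phi(E)=0$. Let $U\ne\sd$ be an open set containing $E$, and let $\veps>0$. There is $F\ge0$ with $\|F\|_1\le C\phi(2)\veps$ such that
$$M_\phi F\le C\ \text{ on }\sd,\qquad M_\phi F\le C\veps\ \text{ off }U,\qquad M_\phi F\ge c\ \text{ on }E.$$
\end{lemma}

\begin{proof}
For each $j\ge1$, cover $\{y\in E;\ \operatorname{dist}(y,\sd\setminus U)>2^{-j}\}$ by caps which meet this set and whose radii $r$ satisfy $r\le2^{-j-2}$ and $\sum\phi(r)\le\veps2^{-j}\phi(2^{-j-1})$. Together they form a covering of $E$ by caps $\kappa_i$, with radii $r_i$ and at distances $\Delta_i>0$ from $\sd\setminus U$, such that
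$$\sum_i\phi(r_i)/\phi(\Delta_i)\le\veps.$$
In particular $\sum_i\phi(r_i)\le\phi(2)\veps$, so we can order the caps in such a way that $r_1\ge r_2\ge\cdots$.

Let $f_i=\tau(r_i)\mathbf 1_{\kappa_i}$. Its integral over a cap of radius $s$ is at most $C\tau(r_i)\min(s,r_i)^d\le C\phi(s)$. Hence $M_\phi f_i\le C_0$ everywhere, with $C_0$ depending only on $d$. Moreover $M_\phi f_i\ge c$ on $\kappa_i$, and $M_\phi f_i\le C\phi(r_i)/\phi(\Delta_i)$ off $U$.

Start from $F_0=0$. Set $F_i=F_{i-1}+f_i$ if $M_\phi(F_{i-1}+f_i)\le2C_0$ everywhere, and $F_i=F_{i-1}$ otherwise. The increasing limit $F$ satisfies all the required upper bounds. It remains to prove that $M_\phi F(y)\ge c$ when $y\in\kappa_i$ and $f_i$ has been discarded.

In that case the integral of $F_{i-1}+f_i$ over some cap $\kappa(z,s)$ exceeds $2C_0\phi(s)$. This cap meets $\kappa_i$, because $M_\phi F_{i-1}\le2C_0$, and
$$\int_{\kappa(z,s)}F_{i-1}\,d\sigma>C_0\phi(s).$$
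If $s\ge r_i$, then $\kappa(z,s)\subset\kappa(y,4s)$, and $M_\phi F(y)\ge4^{-d}C_0$. If $s<r_i$, choose $\xi\in\kappa(z,s)$ with $F_{i-1}(\xi)\ge c\tau(s)\ge c\tau(r_i)$. Each earlier cap containing $\xi$ has radius at least $r_i$, so it meets $\kappa(\xi,r_i)$ in a set of measure at least $cr_i^d$. Since $\kappa(\xi,r_i)\subset\kappa(y,5r_i)$, we get
$$\int_{\kappa(y,5r_i)}F\,d\sigma\ge cr_i^dF_{i-1}(\xi)\ge c\phi(r_i)\ge c\phi(5r_i).$$
Thus $M_\phi F(y)\ge c$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMSETS}]
The set $\EE(\tau,f)=\bigcap_n\bigcup_{t<1/n}\{|P_tf|>n\tau(t)\}$ is a $G_\delta$, and it is $\HH^\phi$-null by Lemma \ref{LEMBH}.

Conversely, let $E$ be an $\HH^\phi$-null $G_\delta$ set. Then $\sigma(E)=0$, so $E$ is the intersection of a decreasing sequence of open sets $U_n\ne\sd$. Let $F^{(n)}$ be given by Lemma \ref{LEMGREEDY} for $U_n$ and $\veps=2^{-n}$. The function $f=\sum_nnF^{(n)}$ is integrable. On $E$ we have $M_\phi f\ge cn$ for all $n$. Off $U_N$ we have $M_\phi f\le C\sum_{n<N}n+C\sum_{n\ge N}n2^{-n}<+\infty$. Hence $\EE(\tau,f)=E$.
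\end{proof}

\section{Hausdorff measure of the sets of exact growth}

Let $\tau$ be a growth rate and let $\psi$ be a regular dimension function. We look for measures $\mu$ such that
\begin{equation}\label{EQLARGE}
\HH^\psi\big(X(\tau,\mu)\cap\kappa\big)=+\infty\quad\text{and}\quad\dimp\big(X(\tau,\mu)\cap\kappa\big)=d\quad\text{for every cap }\kappa.
\end{equation}
For $0<s\le1$, set
$$\Phi(s)=\inf_{0<t\le1}\frac{\tau(t)}{p(t,s)}.$$
Thus a point mass $\mu$ of size $\Phi(s)$, at distance $s$ from $y$, satisfies $\sup_tP_t\mu(y)/\tau(t)=1$. By \eqref{EQKER},
\begin{equation}\label{EQPHI}
c\,\tau(1)s^d\le\Phi(s)\le Cs^d\tau(s).
\end{equation}
Also $\Phi(s)\le\Phi(\lambda s)\le\lambda^{d+1}\Phi(s)$ for $1\le\lambda\le1/s$, so $\Phi$ is continuous.

A \emph{comb} with parameters $(\veps,\ell,\rho)\in(0,1/2]^3$ is a measure
$$v=\veps\ell^d\sum_{x\in\mathcal R}\chi_x,$$
where $\mathcal R$ is a maximal $\ell$-separated subset of $\sd$ and $\chi_x$ is a probability measure on $\kappa(x,\rho)$. The caps $\kappa(x,\ell)$, $x\in\mathcal R$, cover $\sd$, and the caps $\kappa(x,\ell/2)$ are disjoint. In particular $\|v\|\le C\veps$, whatever $\ell$ and $\rho$ are. The main step is to prove \eqref{EQLARGE} for a perturbed sum of combs.

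\begin{lemma}\label{LEMCANTOR}
Suppose that $P[\mu]=\sum_{k\ge1}(P[w_k]+P[v_k])$ pointwise in the ball, where $w_k$ is a complex measure, $v_k$ is a comb with parameters $(\veps_k,\ell_k,\rho_k)$, and $w_k^*+v_k^*$ is finite off a finite set. Put $m_k=\veps_k\ell_k^d$. Assume that, for all large $k$:
\begin{enumerate}
\item[(a)] $\veps_k\le2^{-k}$ and $\ell_k\le\rho_{k-1}^k$;
\item[(b)] the set $\Omega_k=\{y;\ w_k^*\le2^{-k}\text{ on }\kappa(y,2\ell_k)\}$ satisfies $\sigma(\sd\setminus\Omega_k)\le2^{-k}\rho_{k-1}^d$;
\item[(c)] there is $s_k\in[k\rho_k,1]$ with $\Phi(s_k)=m_k$ and $\psi(s_k)\ge k^{d+1}(\ell_k/\rho_{k-1})^d$.
\end{enumerate}
Then \eqref{EQLARGE} holds.
\end{lemma}

\begin{proof}
Fix a cap $\kappa$. We work with $k\ge k_0$, where $k_0$ is large. By \eqref{EQPHI}, (a) and (c), we have $s_k/\ell_k\to0$. Putting $r_k=s_k/k$, we may therefore assume that
$$\rho_k\le r_k\le s_k\le\ell_k/10,\qquad\ell_k\le\rho_{k-1}/4.$$

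\emph{A Cantor set.} Let $\mathcal R_k$ be the net of $v_k$. For $x\in\mathcal R_k$, choose a closed cap $B_{k,x}$ of radius $r_k$ whose centre is at distance $s_k$ from $x$. It lies in $\kappa(x,\ell_k/4)$, so for fixed $k$ these caps are at least $\ell_k/2$ apart. Generation $k_0$ consists of one cap $B_{k_0,x}$ contained in $\kappa$. The children of a cap $B$ of generation $k-1$ are the caps $B_{k,x}$ such that $\kappa(x,\ell_k)$ is contained in $B$ and meets $\Omega_k$. On each of them, $w_k^*\le2^{-k}$.

Let $\frac12B$ be the cap concentric with $B$ and of half its radius. By (b), $\sigma(\frac12B\cap\Omega_k)\ge cr_{k-1}^d$. The caps $\kappa(x,\ell_k)$ which meet $\frac12B\cap\Omega_k$ cover this set and are contained in $B$. So $B$ has at least $c(r_{k-1}/\ell_k)^d$ children. Let $K\subset\kappa$ be the resulting Cantor set, and let $\nu$ be the probability measure on $K$ which divides the mass of each cap equally among its children.

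\emph{The size of $K$.} If $B'$ is a child of a cap $B$ of generation $k-1$, then (c) and the regularity of $\psi$ give
\begin{equation}\label{EQMASS}
\nu(B')\le C\nu(B)\Big(\frac{\ell_k}{r_{k-1}}\Big)^d\le C\Big(\frac{\ell_k}{\rho_{k-1}}\Big)^d\le\frac{C\psi(s_k)}{k^{d+1}}\le\frac{C\psi(r_k)}k.
\end{equation}
Let $\Delta$ be a cap of radius $r\in[r_k,r_{k-1})$, with $k\ge k_0+2$. It meets at most one cap of generation $k-1$, and at most $C(1+(r/\ell_k)^d)$ children of that cap. Applying \eqref{EQMASS} in generations $k$ and $k-1$, we obtain
$$\nu(\Delta)\le\frac{C\psi(r_k)}k+\frac{C\psi(r_{k-1})}{k-1}\Big(\frac r{r_{k-1}}\Big)^d\le\frac{C\psi(r)}k.$$
Hence $\nu$ has no atoms, and every Borel set of full $\nu$-measure has infinite $\HH^\psi$-measure. For $y\in K$, \eqref{EQMASS} and (a) also give $\nu(\kappa(y,\ell_k/2))\le C\ell_k^{d-d/k}$. So the upper local dimension of $\nu$ is at least $d$ on $K$, and every Borel set of full $\nu$-measure has packing dimension $d$. It is now enough to show that all but finitely many points of $K$ belong to $X(\tau,\mu)$.

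\emph{The growth on $K$.} Let $y\in K$ be such that $w_k^*(y)+v_k^*(y)<+\infty$ for all $k\le k_0$. For $k>k_0$, let $x_k\in\mathcal R_k$ satisfy $y\in B_{k,x_k}$, and put $q_k(t)=m_kp(t,s_k)$.

If $\xi\in\kappa(x_k,\rho_k)$, then $\big|\|y-\xi\|-s_k\big|\le2s_k/k$. By \eqref{EQKER}, the term $x=x_k$ of the comb contributes $(1+O(1/k))q_k(t)$ to $P_tv_k(y)$, uniformly in $t$.

If $x\ne x_k$, $\xi\in\kappa(x,\rho_k)$ and $\zeta\in\kappa(x,\ell_k/2)$, then $\|y-\xi\|\ge\ell_k/2$, and so $\|y-\zeta\|\le3\|y-\xi\|$. Thus $p(t,\|y-\xi\|)\le Cp(t,\|y-\zeta\|)$. Average in $\zeta$ and sum over the disjoint caps $\kappa(x,\ell_k/2)$. As the Poisson kernel has integral $1$, the terms $x\ne x_k$ contribute at most $C\veps_k$ in total. Therefore, uniformly in $t$,
$$P_tv_k(y)=(1+O(1/k))\,q_k(t)+O(2^{-k}).$$

If $t>\ell_k$, then $q_k(t)\le Cm_k\ell_k^{-d}\le C2^{-k}$. If $t\le\ell_{k+1}$, then $q_k(t)\le Cm_k\ell_{k+1}\rho_k^{-d-1}\le C2^{-k}$ by (a). Since $\sum_kw_k^*(y)<+\infty$, summing the series gives
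$$P_t\mu(y)=(1+O(1/k))\,q_k(t)+O(1)\qquad\text{for }\ell_{k+1}<t\le\ell_k,$$
with constants independent of $k$ and $t$. Finally, $\sup_{0<t\le1}q_k(t)/\tau(t)=m_k/\Phi(s_k)=1$. Outside $(\ell_{k+1},\ell_k]$ the quotient is at most $C2^{-k}/\tau(1)$, so for large $k$ its supremum over that interval equals $1$. As $\tau(t)\to+\infty$, we conclude that $y\in X(\tau,\mu)$.
\end{proof}

We can now prove the zero--infinity law.

\begin{theorem}\label{THMLAW}
In the following statements, $\tau$ denotes a growth rate and $\psi$ a regular dimension function.
\begin{enumerate}
\item[(i)] If $\limsup_{s\to0}\psi(s)/(s^d\tau(s))<+\infty$, then $\HH^\psi(X(\tau,f))=0$ for every $f\in L^1(\sd)$.
\item[(ii)] If $\limsup_{s\to0}\psi(s)/(s^d\tau(s))=+\infty$, then quasi-all $f\in L^1(\sd)$ satisfy \eqref{EQLARGE}.
\item[(iii)] Let $\omega$ be a growth rate, however slow. Quasi-all $f\in L^1(\sd)$ satisfy \eqref{EQLARGE} simultaneously for all pairs $(\tau,\psi)$ such that $\psi(s)\ge\omega(s)s^d\tau(s)$ for small $s$.
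\end{enumerate}
\end{theorem}

\begin{proof}
For (i), choose $\lambda_j>0$ increasing so fast that $F=\sum_{j\ge1}|f|\mathbf 1_{\{|f|>\lambda_j\}}$ is integrable. Then $|f|\le\lambda_j+F/j$ for each $j$. Hence $X(\tau,f)\subset\EE(\tau,F)$, and Lemma \ref{LEMBH} applies.

For (ii) and (iii), we describe a strategy in the game of Lemma \ref{LEMBM}. Set $G_0=0$ and $\rho_0=1/2$. Given $U_k$, choose a continuous function $g_k\in U_k$ and put $w_k=g_k-G_{k-1}$. Choose $\veps_k\le2^{-k}$ so small that $g_k+v\in U_k$ for every comb $v$ with continuous density and first parameter $\veps_k$. Choose $\ell_k$ and $\rho_k$ as explained below, take such a comb $v_k$ with parameters $(\veps_k,\ell_k,\rho_k)$, and put $G_k=g_k+v_k$. By \eqref{EQMAX}, we can answer with an open neighbourhood $V_k\subset U_k$ of $G_k$, of diameter at most $2^{-k}$, such that
\begin{equation}\label{EQV}
\sigma\big(\{(g-G_k)^*\ge2^{-k-1}\}\big)<2^{-k-1}\rho_k^d\qquad\text{for all }g\in V_k.
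\end{equation}
If $f\in\bigcap_kV_k$, then $G_k\to f$, so $P[f]=\sum_k(P[w_k]+P[v_k])$. It remains to arrange conditions (a), (b) and (c) of Lemma \ref{LEMCANTOR}.

The function $w_k^*$ is continuous, because $P[w_k]$ extends continuously to the closed ball. For $k\ge2$ we have $g_k\in V_{k-1}$, so the complement of the open set $\{w_k^*<2^{-k}\}$ has measure less than $2^{-k}\rho_{k-1}^d$. Thus (a) and (b) hold as soon as $\ell_k$ is small enough, which we always require.

In case (ii), $\psi/\Phi$ is unbounded near $0$ by \eqref{EQPHI}. So there are arbitrarily small $s_k$ with
$$\veps_k\psi(s_k)\ge k^{d+1}\rho_{k-1}^{-d}\Phi(s_k).$$
Define $\ell_k$ by $\veps_k\ell_k^d=\Phi(s_k)$, and put $\rho_k=s_k/k$. Then (c) holds. Moreover $\ell_k^d\le\psi(s_k)$, so $\ell_k$ is as small as we wish.

In case (iii), choose first $\ell_k$ and then $\rho_k\le\ell_k/k$ so small that
$$\veps_k\,\omega(\ell_k)\ge k^{d+2}\rho_{k-1}^{-d},\qquad m_k\,\omega(k\rho_k)\ge1.$$
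These choices involve neither $\tau$ nor $\psi$. For any pair as in (iii), \eqref{EQPHI} gives $\Phi(s)\le C\psi(s)/\omega(s)$ for small $s$. Hence, for large $k$,
$$\Phi(k\rho_k)\le C\psi(\ell_k)m_k<m_k<c\,\tau(1)\ell_k^d\le\Phi(\ell_k).$$
By continuity, $\Phi(s_k)=m_k$ for some $s_k\in[k\rho_k,\ell_k]$. Then
$$\psi(s_k)\ge c\,\omega(\ell_k)m_k\ge ck^{d+2}(\ell_k/\rho_{k-1})^d,$$
and (c) holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMGEN}]
Take the residual set of Theorem \ref{THMLAW}(iii) for $\omega(s)=\log(e/s)$. If $\tau$ has order $\beta<d$, then \eqref{EQLARGE} holds with $\psi(s)=s^\alpha$ for every $\alpha\in(0,d-\beta)$. The upper bound follows from $X(\tau,f)\subset E(\beta,f)$ and Lemma \ref{LEMBH}.
\end{proof}

On the same residual set we may take $\tau(s)=s^{-d}\omega(s)^{-2}$ and $\psi(s)=1/\omega(s)$ near $0$. This shows that $E(d,f)$ is nonempty, so \cite[Theorem 2]{BH13} is recovered for all $\beta\in[0,d]$.

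The argument adapts to the cone of nonnegative harmonic functions in the ball, with the topology of locally uniform convergence. We identify such a function with its boundary measure.

\begin{theorem}\label{THMPOS}
Theorem \ref{THMGEN} and parts (ii) and (iii) of Theorem \ref{THMLAW} remain true when $L^1(\sd)$ is replaced by the cone of nonnegative harmonic functions.
\end{theorem}

\begin{proof}
The cone is completely metrisable, and a sequence converges in it if and only if the boundary measures converge weak-star. So finitely supported positive measures are dense. Play as above, with $g_k$ finitely supported and with $\chi_x$ the Dirac mass at $x$. Then $w_k^*$ and $v_k^*$ are finite and continuous off a finite set, which suffices for (b) and for Lemma \ref{LEMCANTOR}. Only \eqref{EQV} needs a new proof. We must show that $(g_n-G)^*\to0$ in $\sigma$-measure whenever positive measures $g_n$ converge weak-star to a measure $G$ with finite support $S$.

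Let $\eta>0$. Let $\theta:\sd\to[0,1]$ be continuous, equal to $1$ on $S$ and supported within distance $\eta$ of $S$. Then
$$g_n-G=(1-\theta)g_n+\theta(g_n-G).$$
The mass of the first term tends to $0$, so its maximal function tends to $0$ in measure by \eqref{EQMAX}. The functions $\xi\mapsto\theta(\xi)p(t,\|y-\xi\|)$, with $0<t\le1$ and $\operatorname{dist}(y,S)\ge2\eta$, are uniformly bounded and equicontinuous. Hence $(\theta(g_n-G))^*(y)\to0$ uniformly for such $y$. The remaining $y$ form a set of measure $O(\eta^d)$, and $\eta$ is arbitrary.
\end{proof}

\section{Restrictions on the spectrum}

We establish two necessary conditions. The first is a measurability statement of a standard kind (compare \cite{MM}).

\begin{lemma}\label{LEMANA}
Let $Y$ be a compact subset of a Euclidean space and let $b:Y\to[-\infty,+\infty]$ be Borel. Then $D(\beta)=\dimh\{b=\beta\}$ is upper semianalytic on $\RR$.
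\end{lemma}

\begin{proof}
For $s<0$, the set $\{D>s\}=b(Y)\cap\RR$ is analytic. Let $s\ge0$. By Frostman's lemma for Borel sets \cite[Theorem 8.8]{Mat}, $D(\beta)>s$ if and only if there are a rational $q>s$, an integer $n$ and a probability measure $\nu$ on $Y$ such that
$$\nu(\{b=\beta\})=1\quad\text{and}\quad\nu(B(y,r))\le nr^q\ \text{ for every open ball }B(y,r).$$
For fixed $q$ and $n$, the first condition is Borel in $(\beta,\nu)$ and the second is closed. So $\{D>s\}$ is a countable union of projections of Borel sets.
\end{proof}

The lemma applies to $\beta_\mu$, since
\begin{equation}\label{EQGDELTA}
\{\beta_\mu\ge\beta\}=\bigcap_n\bigcup_{t<1/n}\{|P_t\mu|>t^{-\beta+1/n}\}
\end{equation}
is a $G_\delta$ set. Together with Lemma \ref{LEMBH}, this proves (i)$\Rightarrow$(ii) in Theorem \ref{THMSPEC}.

The second condition is an intermediate value property. It was discovered for measures on an interval by Buczolich and Seuret \cite{BS}. We follow their use of the maximal inequality to prove it in every dimension.

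\begin{lemma}\label{LEMDARBOUX}
Let $\mu\ge0$ and $0<\beta<d$. If $\{\beta_\mu>\beta\}$ is dense in $\sd$, then $E(\beta,\mu)\ne\varnothing$.
\end{lemma}

\begin{proof}
Put $\alpha=d-\beta$ and $\theta(y,r)=r^{-\alpha}\mu(\kappa(y,r))$ for $r>0$. This function is lower semicontinuous in $y$, and
\begin{equation}\label{EQSHIFT}
\theta(y,r)\le(1+\eta/r)^d\,\theta(y',r+\eta)\qquad\text{if }\|y-y'\|\le\eta.
\end{equation}
Fix a large number $L$ and let $Y=\{y;\ M\mu(y)<+\infty,\ \sup_r\theta(y,r)<L\}$. By \eqref{EQMAX}, $Y$ is nonempty. On $\overline Y$ we have $\sup_r\theta\le L$. We claim that each open set
$$O_n=\{y;\ \theta(y,r)>2^{-d}\text{ for some }r<1/n\}$$
meets $\overline Y$ in a dense subset of $\overline Y$. Baire's theorem then gives a point $y$ with $2^{-d}\le\limsup_{r\to0}\theta(y,r)\le L$. At this point $h_\mu(y)=\alpha$, so $\beta_\mu(y)=\beta$ by \eqref{EQINDEX}.

To prove the claim, let $y_0\in Y$. Choose $R\in(0,1)$ such that $\theta(y_0,r)\le2^{-d}$ for $r\le2R$. Let $\delta<R/2$ be small, and pick $z\in\kappa(y_0,\delta)$ with $h_\mu(z)<\alpha$. The sequence $(\theta(z,2^{-j}R))_{j\ge0}$ is unbounded. Let $\rho$ be the largest of the numbers $2^{-j}R$ with $\theta(z,\rho)>1$. By \eqref{EQSHIFT}, $\theta(z,r)\le1$ for $\delta\le r\le R$, so $\rho<\delta$. By maximality,
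$$\mu(\kappa(z,2\rho))\le(2\rho)^\alpha,\qquad\theta(z,r)\le2^d\quad\text{for }2\rho\le r\le R.$$
Apply \eqref{EQMAX} to the restriction of $\mu$ to $\kappa(z,2\rho)$. We find $y_1\in\kappa(z,\rho)$ such that $\mu(\kappa(y_1,r))\le C\rho^{\alpha-d}r^d$ for $r\le\rho$. Thus $M\mu(y_1)<+\infty$, and $\theta(y_1,r)\le C$ for $r\le\rho$. For larger radii, \eqref{EQSHIFT} gives
$$\theta(y_1,r)\le\begin{cases}2^d\theta(z,2r)\le4^d&\text{if }\rho\le r\le R/2,\\ (1+4\delta/R)^d\sup_{r'}\theta(y_0,r')&\text{if }r\ge R/2.\end{cases}$$
Hence $y_1\in Y$, provided that $L>\max(C,4^d)$ and $\delta$ is small enough. Finally, $\theta(y_1,2\rho)\ge2^{-d}\theta(z,\rho)>2^{-d}$, so $y_1\in O_n$ if $2\delta<1/n$. Since $\|y_1-y_0\|<2\delta$, the claim follows.
\end{proof}

\section{Construction of functions with prescribed spectrum}

As in \cite{Ja92,BS}, we write the target spectrum as a countable supremum of functions which are constant on their domains. In those papers the domains are intervals, whereas here they are arbitrary analytic sets. We begin with a form of Sierpi\'nski's classical description of analytic sets as ranges of functions of the first Baire class.

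\begin{lemma}\label{LEMCODE}
Let $A\subset\RR$ be a nonempty analytic set. There is a map $e$ from the finite binary words to $A$ such that $e_\infty(\zeta)=\lim_je(\zeta_1\dots\zeta_j)$ exists for every $\zeta\in\{0,1\}^\NN$, and the range of $e_\infty$ is exactly $A$.
\end{lemma}

\begin{proof}
The set $G$ of binary sequences with infinitely many $1$'s is homeomorphic to $\NN^\NN$, so there is a continuous surjection $\pi:G\to A$. Put $e(u)=\pi(u'111\dots)$, where $u'$ is the word $u$ without its final zeros. If $\zeta\in G$, then $e(\zeta_1\dots\zeta_j)\to\pi(\zeta)$. Otherwise this sequence is eventually constant, with value in $A$.
\end{proof}

The next lemma takes place in $\RR^d$, with $Q=[0,1]^d$. We store $\zeta$ in a sparse set of digits of the points of a Cantor set, and we put mass in the gaps of that set. The digits are read with a long delay, so that the discontinuities of $e_\infty$ do not affect the local dimension. Slowly varying exponents are used for the same purpose in the prescription of H\"older exponents \cite{Ja95}.

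\begin{lemma}\label{LEMBLOCK}
Let $0\le s<\min(a,d)$, let $A\subset[a,+\infty)$ be a nonempty analytic set, and let $\nu$ be a probability measure on $Q$. There are a compact set $K\subset Q$ of dimension $s$ and a finite positive measure $\mu$ on $Q$ such that:
\begin{enumerate}
\item[(i)] $h_\mu(K)=A$, and $\dimh\{x\in K;\ h_\mu(x)=h\}=s$ for every $h\in A$;
\item[(ii)] $\mu$ is a countable sum of positive multiples of homothetic images of $\nu$, and this sum is locally finite on $\RR^d\setminus K$;
\item[(iii)] if $\nu$ is Lebesgue measure and $a\le d$, then $\mu(B(x,r))=O(r^a)$ uniformly in $x$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma$ with $s<\gamma<\min(a,d)$, and put $\lambda=2^{-d/\gamma}<1/2$. Starting from $Q$, repeatedly replace each cube by the $2^d$ closed cubes of ratio $\lambda$ in its corners. The $\lambda^{-n\gamma}$ cubes $Q_u$ of generation $n$ are indexed by the words $u$ of length $|u|=n$ over $\{0,\dots,2^d-1\}$. An infinite word $z$, with prefixes $z|n$, determines the point $x(z)\in\bigcap_nQ_{z|n}$.

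Let $I$ be a set of positive integers which contains the squares and has density $s/\gamma$. Call a word \emph{allowed} if its letters at positions outside $I$ are $0$. Let $K$ be the set of points $x(z)$ with $z$ allowed. There are $\lambda^{-n(s+o(1))}$ allowed words of length $n$, so $\dimh K\le s$.

Put $\zeta_j(z)=\min(z_{j^2},1)$. For each $\zeta\in\{0,1\}^\NN$, the nonempty set $K_\zeta=\{x(z)\in K;\ \zeta(z)=\zeta\}$ has dimension $s$. Indeed, fix $z_{j^2}=\zeta_j$ and choose the other letters with positions in $I$ independently and uniformly. The squares have density zero, so the resulting measure gives mass at most $\lambda^{n(s+o(1))}$ to each cube of generation $n$. The mass distribution principle then applies.

Let $e$ be given by Lemma \ref{LEMCODE}. For a finite allowed word $u$, put
$$a_u=e\big(\zeta_1(u)\dots\zeta_j(u)\big),\qquad j=\lfloor|u|^{1/4}\rfloor.$$
Then $a_u\ge a$, and $a_u$ depends only on $|u|$ and on the first $\lfloor|u|^{1/2}\rfloor$ letters of $u$. Let $Q_u'$ be the closed cube concentric with $Q_u$ and of side $(\frac12-\lambda)\lambda^{|u|}$. These cubes are pairwise disjoint. Let $\nu_u$ be the image of $\nu$ under the homothety from $Q$ onto $Q_u'$, and define
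$$\mu=\sum_{u\text{ allowed}}\lambda^{|u|a_u}\nu_u.$$
This measure is finite because $a>\gamma$. A point outside $K$ is at positive distance from the allowed cubes of some generation, which gives (ii).

Let $z$ be allowed and let $h=e_\infty(\zeta(z))=\lim_na_{z|n}$. If an allowed word $u$ extends $z|n$ and has length $m\le n^2$, then $a_u=a_{z|m}$. Hence, for $0<\veps<a-\gamma$ and large $n$,
$$\lambda^{n(h+\veps)}\le\mu(Q_{z|n})\le\sum_{m=n}^{n^2}\lambda^{-(m-n)\gamma}\lambda^{m(h-\veps)}+\sum_{m>n^2}\lambda^{m(a-\gamma)}=O\big(\lambda^{n(h-\veps)}\big).$$
The open ball with centre $x(z)$ and radius $\frac14(1-2\lambda)\lambda^n$ meets $Q_u'$ only if $u$ extends $z|n$. The ball with the same centre and radius $2\sqrt d\,\lambda^n$ contains $Q_{z|n}$. Therefore $h_\mu(x(z))=h$. So $h_\mu=e_\infty(\zeta)$ on $K_\zeta$, and (i) follows.

For (iii), let $\lambda^{n+1}<r\le\lambda^n$. The terms with $|u|<n$ have disjoint supports and densities $O(\lambda^{n(a-d)})$, so they give mass $O(r^a)$ to $B(x,r)$. This ball meets $O(1)$ cubes of generation $n$, and each has mass at most $\sum_{m\ge n}\lambda^{-(m-n)\gamma}\lambda^{ma}=O(r^a)$. The case $r>1$ is trivial.
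\end{proof}

We return to the sphere. Call a pair $(s,A)$ \emph{elementary} if $s\ge0$, $A\subset(0,d]$ is nonempty and analytic, and either $\sup A<d-s$ or $(s,A)=(0,\{d\})$.

\begin{lemma}\label{LEMSPHERE}
Let $(s,A)$ be elementary and let $\kappa$ be a cap. There are a nowhere dense compact set $K\subset\kappa$ and a nonnegative $f\in L^1(\sd)$, compactly supported in $\kappa$, such that:
\begin{itemize}
\item $\beta_f(K)=A$, and $\dimh(E(\beta,f)\cap K)=s$ for every $\beta\in A$;
\item $\beta_f\le0$ off $K$;
\item $\sup_yP_tf(y)=O(t^{-\sup A})$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\sup A<d-s$, apply Lemma \ref{LEMBLOCK} to the set $d-A$, with $a=d-\sup A$ and with Lebesgue measure as $\nu$. If $A=\{d\}$, take $K=\{0\}$ and the measure on $Q$ with density $\|x\|^{-d}(1+|\log\|x\||)^{-2}$, whose local dimension at $0$ is $0$. In both cases the measure is absolutely continuous, with a density which is locally bounded off $K$. Transport it by a bi-Lipschitz embedding of $Q$ into $\kappa$. This preserves these two properties, as well as local and Hausdorff dimensions. The conclusions follow from \eqref{EQINDEX} and \eqref{EQCAPS}.
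\end{proof}

\begin{proof}[Proof of Theorem \ref{THMSPEC}]
We have already proved (i)$\Rightarrow$(ii), and (iv)$\Rightarrow$(i) is clear. If $g$ is continuous and $\veps>0$, then $g+\veps f$ has the same spectrum as $f$. This gives (iii)$\Rightarrow$(iv).

Assume (ii). For rational $s\in[0,d)$ and $n\ge1$, the set
$$A_{s,n}=\{\beta\in(0,d];\ D(\beta)\ge s,\ \beta\le d-s-1/n\}$$
is analytic. List the pairs $(s,A_{s,n})$ with $A_{s,n}\ne\varnothing$, together with $(0,\{d\})$ if $D(d)=0$. We obtain an at most countable family of elementary pairs $(s_j,A_j)$. Since $D(\beta)\le d-\beta$, we have
\begin{equation}\label{EQSUP}
D(\beta)=\sup\{s_j;\ \beta\in A_j\},\qquad\text{where }\sup\varnothing=-\infty.
\end{equation}
Choose successively a cap $\kappa_j$ disjoint from $K_1,\dots,K_{j-1}$, and $(K_j,f_j)$ given by Lemma \ref{LEMSPHERE} for $(s_j,A_j)$ and $\kappa_j$. By \eqref{EQKER}, $f_j^*$ is bounded off $\kappa_j$. So there is $c_j>0$ with
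\begin{equation}\label{EQCJ}
c_j\|f_j\|_1\le2^{-j},\qquad c_jf_j^*\le2^{-j}\ \text{ off }\kappa_j,\qquad c_jP_tf_j\le2^{-j}t^{-\sup A_j}\ \text{ for all }t.
\end{equation}
Put $f=1+\sum_jc_jf_j$. Let $Z$ be the set of points which lie in infinitely many $\kappa_j$. It is disjoint from every $K_j$. If $y\notin Z$, then $P_tf(y)$ exceeds the finite sum $\sum_{j:\,y\in\kappa_j}c_jP_tf_j(y)$ by an amount between $1$ and $2$. Hence
\begin{equation}\label{EQGLUE}
\beta_f=\beta_{f_j}\ \text{ on }K_j,\qquad\beta_f=0\ \text{ off }Z\cup\bigcup_jK_j.
\end{equation}
If we take the caps $\kappa_j$ pairwise disjoint, then $Z$ is empty. By \eqref{EQSUP} and the countable stability of Hausdorff dimension, $f$ has spectrum $D$.
\end{proof}

Call $\mu$ \emph{homogeneous} if, for each $\beta\in(0,d]$, the number $\dimh(E(\beta,\mu)\cap\kappa)$ does not depend on the cap $\kappa$. For positive measures, homogeneity adds exactly one restriction.

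\begin{theorem}\label{THMHOM}
A function $D$ is the spectrum of a homogeneous positive measure on $\sd$ if and only if it satisfies condition (ii) of Theorem \ref{THMSPEC} and $\{D\ge0\}=(0,\beta_0]$ for some $\beta_0\in[0,d]$. The measure can then be taken absolutely continuous.
\end{theorem}

\begin{proof}
Let $\mu\ge0$ be homogeneous with spectrum $D$. If $\{D\ge0\}$ is empty, take $\beta_0=0$. Otherwise let $\beta_0$ be its supremum. For $0<\beta<\beta_0$, the set $\{\beta_\mu>\beta\}$ is dense, so $D(\beta)\ge0$ by Lemma \ref{LEMDARBOUX}. By \eqref{EQGDELTA}, $E(\beta_0,\mu)=\bigcap_n\{\beta_\mu\ge\beta_0-1/n\}$ is a countable intersection of dense $G_\delta$ sets. So $D(\beta_0)\ge0$ as well.

Conversely, repeat the preceding construction. This time list the pairs with repetitions, so that each pair is matched with every member of a countable basis of caps. As the $K_i$ are nowhere dense, we can choose $\kappa_j$ of radius at most $2^{-j}$, inside the corresponding basic cap and disjoint from $K_1,\dots,K_{j-1}$. Then $\dimh Z\le0$. For $\beta\le\beta_0$ we have $D(\beta)\ge0$, so \eqref{EQSUP} and \eqref{EQGLUE} give $\dimh(E(\beta,f)\cap\kappa)=D(\beta)$ for every cap $\kappa$. The last inequality in \eqref{EQCJ} gives $\beta_f\le\beta_0$ everywhere, which settles the case $\beta>\beta_0$.
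\end{proof}

Other choices of $\nu$ in Lemma \ref{LEMBLOCK} solve the corresponding problem for local dimensions, including those larger than $d$.

\begin{theorem}\label{THMMEAS}
Let $F:[0,+\infty)\to\{-\infty\}\cup[0,d]$. There is a compactly supported probability measure $\mu$ on $\RR^d$ with $\dimh\{h_\mu=h\}=F(h)$ for all $h\in[0,+\infty)$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $F$ is upper semianalytic and $F(h)\le h$ for all $h$;
\item[(ii)] $F$ has a fixed point, or the set $\{h\le d;\ F(h)\ge0\}$ is uncountable.
\end{enumerate}
\end{theorem}

\begin{proof}
We use three standard facts \cite{Fal}: $\dimh\{h_\mu=h\}\le h$; equality holds if this set has positive $\mu$-measure; and $h_\mu\le d$ holds $\mu$-almost everywhere. The first fact and Lemma \ref{LEMANA} show that (i) is necessary. If $h_\mu$ takes only countably many values in $[0,d]$, one of the corresponding level sets has positive measure, and $F$ has a fixed point. So (ii) is necessary.

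Conversely, assume (i) and (ii). We first find a probability measure $\nu$ on $Q$ such that
\begin{equation}\label{EQBASE}
\dimh\{h_\nu=h\}\le F(h)\qquad\text{for all }h\in[0,+\infty).
\end{equation}
Suppose that $F(h_0)=h_0$. Take a Dirac mass if $h_0=0$, Lebesgue measure if $h_0=d$, and the uniform measure on the corner Cantor set of ratio $2^{-d/h_0}$ otherwise.

If $F$ has no fixed point, (ii) gives a continuous injection $q$ of $\{0,\dots,2^d-1\}^\NN$ into the analytic set $\{h\in(0,d);\ F(h)\ge0\}$. Perform the corner construction with ratio $2^{-d/q(u000\dots)}$ between $Q_u$ and its children, and give $Q_u$ the mass $2^{-d|u|}$. The ratios stay in a compact subset of $(0,1/2)$, and along a word $z$ they converge to $2^{-d/q(z)}$. So the resulting measure satisfies $h_\nu(x(z))=q(z)$. Its nonempty level sets for finite $h$ are single points, and \eqref{EQBASE} holds.

Now list the pairs $(s_j,A_j)$, where $s_j\in[0,d)$ is rational and $A_j$ is a nonempty set of the form $\{h\ge s_j+1/n;\ F(h)\ge s_j\}$. By (i), $F(h)=\sup\{s_j;\ h\in A_j\}$ for $h>0$. Apply Lemma \ref{LEMBLOCK} to each pair and to $\nu$. Move the result by a homothety into $[4^{-j},2\cdot4^{-j}]^d$ and give it total mass $2^{-j^2}$. Call this measure $\mu_j$ and its compact set $K_j$. Let $\mu$ be $\sum_j\mu_j$, plus a Dirac mass at the origin if $F(0)=0$. By (ii), $\mu\ne0$, so we may normalise it.

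At the origin, $h_\mu$ equals $0$ if $F(0)=0$, and $+\infty$ otherwise. On $K_j$ it equals $h_{\mu_j}$. At any other point, Lemma \ref{LEMBLOCK}(ii) shows that it is either $+\infty$ or the minimum of the lower local dimensions of finitely many copies of $\nu$. Those of these other points where $h_\mu=h<+\infty$ therefore lie in countably many homothetic images of $\{h_\nu=h\}$. By \eqref{EQBASE} and Lemma \ref{LEMBLOCK}(i), $\dimh\{h_\mu=h\}=F(h)$ for every $h\in[0,+\infty)$.
\end{proof}

\end{document}
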